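\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{{\hfill $\Box$}\medskip}
\newcommand{\prf}{\noindent{\bf Proof:} }
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{{\rm ii}}
\newcommand{\ie}{{\rm ie}}
\newcommand{\ei}{{\rm ei}}
\newcommand{\ee}{{\rm ee}}

\begin{document}

\title{\bf Sharp dimensional renormalization and large order bounds for the Grosse-Wulkenhaar model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We renormalize in complex dimension $D$ the Feynman graphs, orientable or not, of the vulcanized $\Phi^{\star4}_4$ model. The renormalized amplitude of a graph with $L$ lines and $h$ internal faces is holomorphic for $0<\Re D<4+2/h$, and is bounded by $K^Lh!$ with $K$ independent of the graph. Both the strip and the factorial are optimal. It follows that the renormalized perturbation series has a Borel transform near the origin, for every frequency $0<\Omega\le1$.
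\end{abstract}

\section{Introduction and motivation}

Scalar field theory on the Moyal space suffers from ultraviolet/infrared mixing. Grosse and Wulkenhaar \cite{GW} removed it by adding a harmonic potential of frequency $\Omega$, and showed that the resulting ``vulcanized'' $\Phi^{\star4}_4$ model is renormalizable to all orders. Multiscale proofs followed, in the matrix base for $\Omega$ not too small \cite{RVW} and in position space \cite{GMRV}.

The continuation to complex dimension rests on the parametric representation of \cite{GR}, whose polynomials were computed explicitly in \cite{KRV}. The amplitudes are meromorphic in $D$, with poles in a discrete rational set depending on the graph \cite{GMRT}. Gurau and Tanas\u a \cite{GT} carried out the dimensional renormalization of the orientable (complex) model. Their main theorem states that the renormalized amplitude of a graph $G$ is analytic for $0<\Re D<4+\varepsilon_G$, with some unspecified $\varepsilon_G>0$. Statements of the same kind were later obtained for matrix and tensor models with diagonal propagators \cite{BGT}. The algebraic side of the subtraction is studied in \cite{TV,Th}.

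These results do not control the dependence on the graph. For the commutative $\phi^4_4$ theory such a control is the theorem of de Calan and Rivasseau \cite{dCR}, reproved with flow equations in \cite{Ke,Ko}. For the Grosse-Wulkenhaar model, a bound $K^n$ for graphs without divergent subgraphs is noted in \cite{GMRV}. At $\Omega=1$, Borel summability is known in two dimensions \cite{Wa}, and the planar sector has been solved in four \cite{GHW}. We know of no large order bound for the full renormalized series in four dimensions.

We prove the following for the real model, hence for all graphs, and for all $0<\Omega\le1$.
\begin{itemize}
\item One can take $\varepsilon_G=2/h$, where $h$ is the number of internal faces (Theorem \ref{main}). Minimal subtraction is finite as well (Corollary \ref{ms}).
\item The renormalized amplitude is bounded by $K^Lf!$, where $f\le h$ is the size of the largest forest of divergent subgraphs (Theorem \ref{main}).
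\item The value $2/h$ is optimal for every $h$, and the factorial cannot be removed (Proposition \ref{sharp}).
\item The sum of all graphs of order $n$, of all genera, is bounded by $K^nn!$ (Theorem \ref{borel}).
\end{itemize}

Two conventions differ from those of \cite{GT}. The amplitudes are distributions in the external positions \cite{GMRT}, so we smear them with Gaussians and integrate all hypermomenta. Also, the order of the Taylor operator of \cite{GT} changes with $\Re D$. We freeze it at its four-dimensional value, and allow arbitrary finite parts.

The paper has the following plan. Section \ref{model} writes the amplitudes in terms of a determinant and a Schur complement, which factorize exactly. Section \ref{glue} introduces a weighted matrix norm which is preserved when a line is added to a graph. It yields the exact power counting with constants independent of the graph, and is the main new ingredient. Section \ref{local} deals with local parts. Section \ref{ren} contains the main results. Their proof uses a graph by graph version of Polchinski's equation \cite{Po}, and the sum over scales is done as in \cite{dCR,FMRS}. Section \ref{concl} lists what remains open.

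\section{The non-commutative model}\label{model}

The Moyal coordinates satisfy $[x_{2j-1},x_{2j}]_\star=i\theta$, and the action is
\begin{equation}\label{action}
\int d^Dx\,\Big(\frac12\phi\,(-\Delta+\Omega^2\tilde x^2+m_0^2)\,\phi+\frac{g_0}4\,\phi\star\phi\star\phi\star\phi\Big),\qquad \tilde x^2=\frac{4x^2}{\theta^2}.
\end{equation}
Throughout, $0<\Omega\le1$, $d=D/2$, $\tilde\Omega=2\Omega/\theta$ and $m=m_0^2/(2\tilde\Omega)\ge0$.

\subsection{Diagrammatics}

A \emph{graph} is a connected ribbon graph with $n$ four-valent vertices, $L$ lines and $N\ge2$ labelled external legs. It has genus $g$, $B$ faces broken by legs, and $h$ internal faces. It is \emph{orientable} if its lines can be directed so that entering and exiting half-lines alternate around each vertex. Only such graphs occur in the complex model. We do not assume orientability.

A \emph{subgraph} $S$ is a single vertex, or a connected set of lines together with their end vertices. The other half-lines at these vertices are its legs. We write $S-\ell$ for $S$ with the line $\ell$ cut into two legs. It has one or two components, and $S$ is one-particle irreducible (1PI) if it always has one.

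Starting from a leg $i$ and following the border of the ribbon, one reaches a next leg $P_S(i)$. The cycles of the permutation $P_S$ are the broken faces. We identify a permutation $P$ with the matrix $P_{ij}=\delta_{P(i),j}$.

The relations $4n=2L+N$ and $n-L+h+B=2-2g$ give the degree of convergence of \cite{GW},
\begin{equation}\label{omega}
\omega(S):=L-2h=\frac N2-2+4g+2(B-1).
\end{equation}
We call $S$ \emph{divergent} if $L\ge1$ and $\omega\le0$. Then $g=0$, $B=1$, $N\in\{2,4\}$ and $h\ge1$, and we put $k(S)=1-\omega(S)\in\{1,2\}$. Define
\begin{equation}\label{Dstar}
D_*(G)=4+\min_{S\subset G,\ h(S)\ge1}\frac{2\max(1,\omega(S))}{h(S)}\ \ge\ 4+\frac2{h(G)},
\end{equation}
with $D_*=\infty$ if $h(G)=0$.

A \emph{forest} is a set of 1PI divergent subgraphs which are pairwise nested or vertex-disjoint. Let $f(G)$ be the largest cardinality of a forest. For a divergent subgraph, $h$ is the loop number $L-n+1$. Since a member of a forest is 1PI, it has more loops than its maximal proper members taken together. Hence $f(G)\le h(G)$.

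\subsection{Parametric representation with coherent states}

For integer $d$, the Weyl correspondence turns $\phi$ into an operator on the Fock space of the oscillators $a_j=(x_{2j-1}+ix_{2j})/\sqrt{2\theta}$. The $\star$-product becomes the operator product and the integral becomes a multiple of the trace \cite{GV}. We drop the normalization constants of lines and vertices. With $\hat N=\sum a_j^\dagger a_j$, put
\[
E_0\phi=\hat N\phi+\phi\hat N+d\,\phi,\qquad E_+\phi=\sum a_j^\dagger\phi a_j,\qquad E_-\phi=\sum a_j\phi a_j^\dagger .
\]
Writing derivatives as commutators and coordinates as anticommutators gives
\begin{equation}\label{ham}
\mathcal H:=\frac{-\Delta+\Omega^2\tilde x^2}{2\tilde\Omega}=uE_0-v(E_++E_-),\qquad u=\frac{1+\Omega^2}{2\Omega},\quad v=\frac{1-\Omega^2}{2\Omega}.
\end{equation}
The propagator is $\int_0^\infty e^{-\alpha(\mathcal H+m)}d\alpha$, and $e^{-\alpha\mathcal H}$ is the Mehler kernel.

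Let $|\xi\rangle$, $\xi\in\mathbb C^d$, be the coherent states, with $\langle\zeta|\xi\rangle=e^{\bar\zeta\cdot\xi}$. On the leg $i$ we put the field $\phi_i=|\xi_i\rangle\langle\zeta_i|$, which is a Gaussian in position space. Set
\[
Z_{ij}=\bar\zeta_i\cdot\xi_j,\qquad F_Z(M)=\exp\sum_{i,j}M_{ij}Z_{ij}.
\]
A vertex $V$ then gives $\Tr\phi_1\phi_2\phi_3\phi_4=F_Z(P_V)$. A line gives
\begin{equation}\label{line}
\Tr(\phi_2\,e^{-\alpha\mathcal H}\phi_1)=\lambda^dF_Z(\Lambda),\qquad
\Lambda=\begin{pmatrix}\mu&\lambda\\ \lambda&\mu\end{pmatrix},
\end{equation}
where, with $t=\tanh(\alpha/2)$,
\begin{equation}\label{lambdamu}
\lambda=\frac{1-t^2}{(1+\Omega t)(1+t/\Omega)},\qquad
\mu=\frac{(1/\Omega-\Omega)\,t}{(1+\Omega t)(1+t/\Omega)}.
\end{equation}
Indeed, on the symbol $\langle z|\phi|w\rangle$ the operators $E_+$, $E_-$, $E_0$ act as $\bar z\cdot w$, $\partial_{\bar z}\cdot\partial_w$ and $\bar z\cdot\partial_{\bar z}+w\cdot\partial_w+d$. The heat equation for (\ref{line}) reduces to
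\[
\dot\lambda=(v\mu-u)\lambda,\qquad \dot\mu=v-2u\mu+v\mu^2=v\lambda^2 .
\]
The solution is $\lambda=(\cosh\alpha+u\sinh\alpha)^{-1}$, $\mu=v\lambda\sinh\alpha$, which is (\ref{lambdamu}). The measure on a line is $\lambda^de^{-m\alpha}d\alpha=\varrho(t)dt$, where $\varrho(t)$ is $(1-t)^{d+m-1}$ times a function analytic and non-zero on $[0,1]$.

Give each vertex an arbitrary matrix $M_V$, and let $M=\bigoplus M_V$ and $\Lambda=\bigoplus\Lambda(t_\ell)$. Split the half-lines into internal ones (i) and legs (e). Define
\begin{equation}\label{schur}
U_G=\det(1-\Lambda M_\ii),\qquad \Gamma_G=M_\ee+M_\ei(1-\Lambda M_\ii)^{-1}\Lambda M_\ie .
\end{equation}
Insert the coherent state resolution of the identity on both strands of each internal half-line. The Gaussian integral of $\exp(\bar\zeta M\xi+\bar\xi_{\rm i}\Lambda\zeta_{\rm i})$ over $\zeta_{\rm i}$ and $\xi_{\rm i}$ equals $U_G^{-d}F_Z(\Gamma_G)$. The amputated amplitude is therefore the value at $F=F_Z$ of the functional
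\begin{equation}\label{amp}
A_G[F]=\int_{[0,1]^L}\prod_\ell\varrho(t_\ell)dt_\ell\;U_G^{-d}\,F(\Gamma_G)\Big|_{M_V=P_V}.
\end{equation}
We continue (\ref{amp}) in $d$ at fixed invariants $Z_{ij}$, and allow any entire function $F$ of an $N\times N$ matrix. The eigenvalues $x$ of $\Lambda M_\ii$ will always lie in the open unit disc, and $U^{-d}$ is the product of the principal values $(1-x)^{-d}$.

Schur complements can be taken in stages. If $G/S$ is $G$ with $S$ shrunk to one vertex carrying a matrix $M_S$, then
\begin{equation}\label{fact}
U_G=U_S\;U_{G/S}\big|_{M_S=\Gamma_S},\qquad \Gamma_G=\Gamma_{G/S}\big|_{M_S=\Gamma_S}.
\end{equation}
This is an exact counterpart of the leading order factorization of \cite{GT}. In particular, the lines can be glued one at a time and in any order.

\section{Leading behavior of the determinant}\label{glue}

Put $\gamma=1+\Omega^2$. Given a permutation $P$, call the entry $M_{ij}$ \emph{straight} if $j=P(i)$. Let $\hat M_{ij}=|M_{ij}|$ for straight entries and $\hat M_{ij}=\gamma|M_{ij}|$ for the others. Define
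\[
|M|_P=\text{the largest row sum or column sum of }\hat M .
\]
This is a norm, and $|P|_P=1$. Let $J$ be the transposition of the two halves of a line. By (\ref{lambdamu}), $1-\lambda-\mu=2\Omega t/(1+\Omega t)$ and $\Omega^2\mu\le\Omega t/(1+\Omega t)$. Hence
\begin{equation}\label{damp}
|\Lambda(t)|_J=\lambda+\gamma\mu\le\frac1{1+\Omega t},\qquad |\Lambda(t)-J|_J\le Ct .
\end{equation}
In this section $C$ depends only on $\Omega$.

We now glue a single line, so that the block (i) has two elements. Let $P$ be the permutation of the legs before gluing and $P'$ the one after. The number $j\in\{0,1,2\}$ of faces closed by the line is the number of cycles of the partial permutation $JP_\ii$. Let $U$ and $\Gamma$ be given by (\ref{schur}).

\begin{lemma}\label{one}
Let $M$ and $\Lambda$ be complex matrices with $|M|_P\le R$ and $|\Lambda|_J\le1$, where $1\le R\le\gamma^{1/4}$. Put $\delta=|M-P|_P+|\Lambda-J|_J$.
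\begin{itemize}
\item[(a)] If $R|\Lambda|_J\le1-\sigma$ with $0<\sigma<1$, then
\[
C^{-1}\sigma^j\le|U|\le C\min(1,\delta^j),\qquad|\Gamma|_{P'}\le R,\qquad|\Gamma-P'|_{P'}\le C\delta .
\]
\item[(b)] If $j=0$, then $C^{-1}\le|U|\le C$ and $|\Gamma-P'|_{P'}\le C\delta$ without further assumption.
\end{itemize}
In both cases the eigenvalues of $\Lambda M_\ii$ lie in the open unit disc.
\end{lemma}

\prf {\bf I.} Write $X=\Lambda M_\ii=X^0+X^1$, where $X^0$ is the product of the straight parts. Entrywise $|X^0|+\gamma|X^1|\le\hat\Lambda\hat M_\ii$, and the row sums of the right hand side are at most $R|\Lambda|_J$. Moreover $X^0$ is supported on $JP_\ii$.

If $j=0$, then $(JP_\ii)^2=0$, so $(X^0)^2=0$. The row sums of $|X^2|$ are then at most $R^2/\gamma\le\gamma^{-1/2}$. Thus the eigenvalues have modulus at most $\gamma^{-1/4}$, and $(1-X)^{-1}$ is bounded. The resolvent identity compares $\Gamma$ with its value $P'$ at $(M,\Lambda)=(P,J)$. This gives (b).

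In case (a), both eigenvalues have modulus at most $1-\sigma$, so $\sigma^2\le|U|\le4$. If $j=1$, then $JP_\ii\ne1$, and some diagonal entry of $X$ has modulus at most $1/\gamma$. One eigenvalue then has real part at most $(1+1/\gamma)/2$, so $|U|\ge\sigma(1-1/\gamma)/2$. Finally $1-JP_\ii$ has corank $j$, which gives $|U|\le C\delta^j$.

{\bf II.} In case (a), expand $\Gamma$ as a sum over paths with steps $M,\Lambda,M,\dots,M$. Let $\mathbf 1$ denote a column of ones, and define
\[
y_0=0,\qquad y_{r+1}=\hat M_\ie\mathbf1+\hat M_\ii\hat\Lambda y_r .
\]
If $y_r\le R\mathbf1$, then $\hat\Lambda y_r\le\mathbf1$, and so $y_{r+1}\le R\mathbf1$. Weighted with $\hat M$ and $\hat\Lambda$, the paths leaving a given leg therefore have total weight
\[
\hat M_\ee\mathbf1+\hat M_\ei\hat\Lambda\lim y_r\le R\mathbf1 .
\]
Exactly one path leaving $i$ has only straight steps, and it ends at $P'(i)$. Every other path carries at least one factor $\gamma$. Hence the row sums of $\hat\Gamma$ are at most $R$.

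Apply this with $R$ replaced by $\max(1,|M|_P)\le1+\delta$. The straight path has at most five steps, so its value is $1+O(\delta)$. The other paths then have total weight $O(\delta)$. This bounds the rows of $\Gamma-P'$. The columns are treated by transposition. \qed

For an internal face $\varphi$, let $t_\varphi$ be the largest parameter of its lines. The vertices in the next statement may have any valence.

\begin{corollary}\label{hepp}
Let $0<c'<1$. If $|M_V|_{P_V}\le1$ and $|\Lambda_\ell|_J\le1-c't_\ell$ for all $V$ and $\ell$, then $|\Gamma_G|_{P_G}\le1$ and $|U_G|\ge C_{G,c'}^{-1}\prod_\varphi t_\varphi$. For $M_V=P_V$ and $\Lambda_\ell=\Lambda(t_\ell)$,
\[
C_G^{-1}\prod_\varphi t_\varphi\le U_G\le C_G\prod_\varphi t_\varphi .
\]
\end{corollary}

\prf Glue the lines by increasing $t_\ell$, using Lemma \ref{one}(a) with $R=1$. Each face is closed by its line of largest parameter. In the second case, induction gives $\delta\le C_Gt_\ell$ when $\ell$ is glued. Each factor of $U_G$ is then positive, since $X$ is real with eigenvalues in the unit disc. \qed

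\section{Local parts of the Feynman amplitudes}\label{local}

\subsection{The form of the counterterms}

Let $S$ be divergent, and let $T_SF$ be the Taylor polynomial of $F$ at $P_S$ of degree $k(S)-1$. The local part of a functional $A$ is
\[
(\tau_SA)[F]=A[T_SF],
\]
and $A$ is \emph{local} if $\tau_SA=A$.

For $N=4$, a local functional is a multiple of $F\mapsto F(P_S)$, which is a Moyal vertex. For $N=2$, its value on $F_Z$ is an affine function of the $Z_{ij}$ times $e^{Z_{12}+Z_{21}}=\Tr\phi_1\phi_2$. The sum over graphs is symmetric in the two legs. This is automatic in the real model, and follows by reversing all arrows in the complex one. So only $1$, $Z_{12}+Z_{21}$ and $Z_{11}+Z_{22}$ survive. They correspond to the operators $1$, $E_0-d$ and $E_++E_-$, which by (\ref{ham}) span the same space as $1$, $\Delta$ and $\tilde x^2$. Local counterterms therefore have the form of the action (\ref{action}).

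\subsection{The Taylor remainder}

Put $c_0=\gamma^{1/4}-1\le\Omega^2/4$ and fix $0<c\le c_0$. For a permutation $P$ and a scale $0<s\le1$, let
\[
\mathcal D_s=\{M:\ |M|_P<1+cs\},\qquad w_s(M)=\Big(1+\frac{|M-P|_P}s\Big)^2 .
\]
For $F$ holomorphic on $\mathcal D_s$, put $\|F\|_s=\sup_{\mathcal D_s}|F|/w_s$. Functionals carry the dual norm, also denoted $\|\cdot\|_s$. For $s'\le s$ we have $\|F\|_{s'}\le\|F\|_s$, hence $\|A\|_s\le\|A\|_{s'}$.

\begin{lemma}\label{taylor}
Let $k\in\{1,2\}$ and $\|F\|_s\le1$, and let $TF$ be the Taylor polynomial of degree $k-1$ at $P$. With an absolute constant $C$,
\begin{align}
|TF(M)|&\le Cc^{-1}(1+|M-P|_P/s)^{k-1}&&\text{for all }M,\label{t1}\\
\|TF\|_{s'}&\le Cc^{-1}(s'/s)^{k-1}&&\text{for }s'\ge s,\label{t2}\\
\|F-TF\|_{s'}&\le Cc^{-2}(s'/s)^k&&\text{for }s'\le s.\label{t3}
\end{align}
\end{lemma}

\prf Let $x=|M-P|_P/s$. The function $z\mapsto F(P+z(M-P))$ is holomorphic and bounded by $4$ for $|z|<c/x$. Its $r$-th Taylor coefficient is thus at most $4(x/c)^r$. This gives (\ref{t1}), and (\ref{t2}) follows.

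It also gives $|F-TF|\le8(x/c)^k$ for $x\le c/2$. If $x\ge c/2$ and $M\in\mathcal D_s$, both $|F|$ and $|TF|$ are at most $Cx^2/c^2$. So $|F-TF|\le Cc^{-2}(x^k+x^2)$ on $\mathcal D_s$. Since $x^k+x^2\le2(s'/s)^kw_{s'}(M)$, we obtain (\ref{t3}). \qed

\section{Dimensional regularization and renormalization}\label{ren}

\subsection{Meromorphic structure}

Let $\mathcal S$ be a family of vertex-disjoint divergent subgraphs of $G$, each with a local functional $c_S$. We write $A_{G/\mathcal S}(c)$ for the integral (\ref{amp}) of the shrunk graph, with $c_S$ applied in the variable $M_S$ of each new vertex. Put $h_0=\max(1,h(G))$.

\begin{proposition}\label{mero}
For fixed $c_S$ and entire $F$, the integral $A_{G/\mathcal S}(c)[F]$ converges absolutely for $-m<\Re d<1/h_0$. It extends meromorphically to $\Re d>-m$, with poles only at points $d=p/h'$, where $p\ge1$ and $1\le h'\le h(G)$ are integers. The poles of $A_G$ itself lie among the points $d=(L(S)+p)/h(S)$, where $S$ is a set of lines and $p\ge0$.
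\end{proposition}

\prf Split each $t_\ell$ integral at $1/2$. The parameters above $1/2$ only bring the integrable factors $(1-t)^{d+m-1}$. Order the others in a Hepp sector $t_1\le\dots\le t_r$, put $t_i=\frac12x_i\cdots x_r$, and let $S_i$ consist of the first $i$ lines.

By Corollary \ref{hepp}, $U$ is comparable to $\prod x_i^{h(S_i)}$. It is a polynomial divided by factors which do not vanish on the closed cube. A polynomial bounded by a multiple of a monomial is divisible by it. So $U$ is this monomial times a positive analytic function on the closed cube. The entries of $\Gamma$ are bounded and have denominator $U$, so they are analytic for the same reason. If no derivative acts on the $M_S$, the integrand, Jacobian included, is thus
\begin{equation}\label{sector}
\prod_ix_i^{\,i-1-dh(S_i)}\;\Phi(x,d),
\end{equation}
with $\Phi$ analytic on the closed cube and entire in $d$.

Derivatives act at two-valent vertices only, at most once on each. They multiply an expression of the form (\ref{sector}) by a Laurent monomial, which we now bound. Give the legs the parameter $t=1$, and put $\kappa_\ell=(1+\Omega t_\ell)^{-1/4}$. Multiply the row and the column of $M$ attached to each half of $\ell$ by $\kappa_\ell$, and divide $\Lambda_\ell$ by $\kappa_\ell^2$. This leaves $U$ unchanged and multiplies $\Gamma$ by a constant. At a vertex between $\ell$ and $\ell'$, the new matrix has norm at most $\kappa_\ell\kappa_{\ell'}+|M_S-P_S|_{P_S}$. This is at most $1$ when
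\[
|M_S-P_S|_{P_S}\le c'\max(t_\ell,t_{\ell'}),
\]
with $c'$ small. So Corollary \ref{hepp} applies on these balls.

By Cauchy's estimate, for real $d>0$ the derivatives cost at most $C_G\prod x_i^{-q_i}$. Here $q_i$ counts the two-valent vertices with both lines in $S_i$. These vertices join the lines into open chains, so $q_i\le i-1$. Therefore the integrand is $\prod x_i^{-dh(S_i)}$ times a function analytic on the closed cube. This holds for $d>0$, hence for all $d$ by analyticity. Taylor expansion in each $x_i$ gives all the claims. \qed

\subsection{The subtraction operator}

For each 1PI divergent graph $S$, choose a local functional $r_S$ whose coefficients are meromorphic for $\Re D>-2m$. The renormalized amplitudes and the local counterterms $c_S$ are defined by Bogoliubov's recursion,
\begin{equation}\label{bog}
RA_G=\sum_{\mathcal S}A_{G/\mathcal S}(c),\qquad\tau_S\,RA_S=r_S .
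\end{equation}
The sum runs over all families of vertex-disjoint 1PI divergent subgraphs. It includes the empty family, and also $\{G\}$ if $G$ is 1PI and divergent. In that case the corresponding term is $c_G$, which the second equation determines.

For $r=0$, (\ref{bog}) unfolds into the forest formula $R=\sum_{\mathcal F}\prod_{S\in\mathcal F}(-\tau_S)$. This is the subtraction at the lowest matrix indices. By Proposition \ref{mero}, $RA_G[F]$ is meromorphic for $\Re D>-2m$.

\begin{theorem}\label{main}
Let $0<\Omega\le1$ and $m\ge0$. Let $G$ be any graph, orientable or not, and let $F$ be entire.
\begin{itemize}
\item[(i)] Away from the poles of the $r_S$, the amplitude $RA_G[F]$ is holomorphic in the strip
\[
-2m<\Re D<D_*(G),
\]
and in particular for $0<\Re D<4+2/h(G)$.
\item[(ii)] Take $r=0$. Let $\mathcal Q$ be a compact subset of $\{\Re D>-2m\}$, and let $0<\vartheta<1$. There is a constant $K$, depending only on $\Omega,m,\mathcal Q,\vartheta$, such that
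\begin{equation}\label{bound}
|RA_G[F]|\le\Big(\frac K{c^2}\Big)^{L}f(G)!\,\sup_{|M|_{P_G}<1+c}|F(M)|
\end{equation}
for all $0<c\le c_0$ and all $D\in\mathcal Q$ with $\Re D\le4+2\vartheta/h_0$.
\end{itemize}
\end{theorem}

\prf Fix $d_*$ with $2<d_*<D_*(G)/2$. Let $D$ vary in a compact set $\mathcal Q$ free of poles of the $r_S$, subject to $\Re d\le d_*$. The constants $C$ below depend only on $\Omega$, $m$ and $\mathcal Q$. For a subgraph $S$, put
\[
\eta(S)=(d_*-2)h(S),\qquad\omega_*(S)=L(S)-d_*h(S)=\omega(S)-\eta(S).
\]
By (\ref{Dstar}), $\eta(S)<\max(1,\omega(S))$.

\medskip\noindent{\bf I. The flow equation.} Let $b=\min(1,\min_{\mathcal Q}\Re d+m)$, and parametrize each line by $s$, where $1-t=(1-s)^{1/b}$. Then $s\le t\le s/b$ and $\varrho\,dt=\tilde\varrho(s)ds$, with
\begin{equation}\label{sline}
|\tilde\varrho(s)|\le C,\qquad|\Lambda|_J\le\frac1{1+\Omega s},\qquad|\Lambda-J|_J\le Cs .
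\end{equation}

Impose temporarily a cutoff $t_\ell\ge\epsilon$, that is $s_\ell\ge s_\epsilon$, and define the counterterms by (\ref{bog}) with this cutoff. Keeping them fixed, let $A_S^s$ be the sum in (\ref{bog}) with the remaining lines restricted to $s_\epsilon\le s_\ell\le s$. By Corollary \ref{hepp} it acts on functions holomorphic on $\mathcal D_s$. The functional $A^1_S$ is the cutoff renormalized amplitude. If $S$ has lines, then $A_S^{s_\epsilon}$ equals $c_S$ when $S$ is 1PI and divergent, and vanishes otherwise.

The families in which $\ell$ is not shrunk are exactly the families of $S-\ell$. Differentiating in $s$ and using (\ref{fact}), we get
\begin{equation}\label{flow}
\partial_sA_S^s[F]=\tilde\varrho(s)\sum_{\ell\in S}A^s_{S-\ell}\big[U_\ell^{-d}\,F\circ\Gamma_\ell\big].
\end{equation}
Here $U_\ell$ and $\Gamma_\ell$ describe the gluing of $\ell$ with parameter $s$. If $S-\ell$ has two components, $A^s_{S-\ell}$ is the tensor product of their functionals, evaluated on matrices $M_1\oplus M_2$. Since $w_s(M_1\oplus M_2)\le w_s(M_1)w_s(M_2)$, its norm is at most the product of their norms.

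\medskip\noindent{\bf II. The inductive bound.} We claim that for $s_\epsilon\le s\le1$
\begin{equation}\label{claim}
\|A_S^s\|_s\le H(S)\,s^{\omega_*(S)},
\end{equation}
where $H$ does not depend on $\epsilon$. It equals $1$ on a single vertex, is multiplicative over components, and satisfies
\begin{gather}
H(S)=Cc^{-2}\Big(\chi(S)\sum_{\ell\in S}H(S-\ell)+\iota(S)|r_S|\Big),\label{rec}\\
\chi(S)=\frac1{\max(1,\omega(S))-\eta(S)}+\frac{\iota(S)}{\eta(S)} .\nonumber
\end{gather}
Here $\iota(S)=1$ if $S$ is 1PI and divergent. Otherwise $\iota(S)=0$ and the terms containing it are absent. The number $|r_S|$ is the maximum over $\mathcal Q$ of the moduli of the coefficients of $r_S$.

The claim is clear for a vertex. We proceed by induction on $L(S)$, and write $\Sigma=\sum_\ell H(S-\ell)$.

For $M\in\mathcal D_s$, Lemma \ref{one}(a) applies with $R=\max(1,|M|_P)$ and $\sigma=\Omega s/4$. It gives
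\[
\Gamma_\ell\in\mathcal D_s,\qquad w_s(\Gamma_\ell)\le Cw_s(M),\qquad|U_\ell^{-d}|\le Cs^{-jd_*}.
\]
Since $\omega_*(S)=\omega_*(S-\ell)+1-jd_*$, the flow equation and the induction hypothesis yield
\begin{equation}\label{dot}
\|\partial_sA^s_S\|_s\le C\Sigma\,s^{\omega_*-1}.
\end{equation}
If $S$ is not divergent, then $\omega_*>0$, and integrating (\ref{dot}) from $s_\epsilon$ to $s$ proves (\ref{claim}).

Let now $S$ be divergent. Then $0<\eta<1$ and $\omega_*+k=1-\eta$. As $A^{s_\epsilon}_S$ is local, (\ref{t3}) and (\ref{dot}) give
\[
\|(1-\tau_S)A_S^s\|_s\le Cc^{-2}\Sigma\int_0^s\Big(\frac{s'}s\Big)^ks'^{\,\omega_*-1}ds'=Cc^{-2}\Sigma\,\frac{s^{\omega_*}}{1-\eta}.
\]
It remains to bound the local part.

If $S$ is 1PI, we integrate from $s=1$, where $\tau_SA^1_S=r_S$. By (\ref{t2}) and (\ref{dot}),
\begin{align*}
\|\tau_SA^s_S\|_s&\le Cc^{-1}\Big(|r_S|s^{1-k}+\Sigma\int_s^1\Big(\frac{s'}s\Big)^{k-1}s'^{\,\omega_*-1}ds'\Big)\\
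&\le Cc^{-1}\Big(|r_S|+\frac\Sigma\eta\Big)s^{\omega_*}.
\end{align*}

If $S$ is not 1PI, let $\ell$ be a line which disconnects it. This line closes no face. Otherwise each of its halves would be alone on a broken face of its component. Each component has another leg, by parity, and these legs would lie on different faces of $S$, contradicting $B=1$. No 1PI subgraph contains $\ell$, so
\[
A_S^s[T_SF]=\int_{s_\epsilon}^sds'\,\tilde\varrho(s')\,A^s_{S-\ell}\big[U_\ell^{-d}\,(T_SF)\circ\Gamma_\ell\big],
\]
where $\ell$ now has parameter $s'$. By Lemma \ref{one}(b) and (\ref{t1}), the function in brackets is holomorphic on $\mathcal D_s$ and has norm at most $Cc^{-1}\|F\|_s$. Hence $\|\tau_SA_S^s\|_s\le Cc^{-1}H(S-\ell)s^{\omega_*}$. As $\chi(S)\ge1$ here, (\ref{claim}) is proved in all cases.

\medskip\noindent{\bf III. Removing the cutoff.} The cutoff amplitudes $A_G^1[F]$ are holomorphic on the strip of (i) with the poles of the $r_S$ removed, which is a connected open set. By (\ref{claim}) they are locally bounded there, uniformly in $\epsilon$. By Proposition \ref{mero} they converge to $RA_G[F]$ for $0<\Re d<1/h_0$. Vitali's theorem proves (i), together with
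\[
|RA_G[F]|\le H(G)\,\|F\|_1 .
\]

\medskip\noindent{\bf IV. The uniform bound.} Take $r=0$ and $d_*=2+\vartheta/h_0$. Then $\eta(S)\le\vartheta$ for every subgraph, and $\eta(S)\ge\vartheta/h_0$ for divergent ones. By (\ref{omega}), $\max(1,\omega)\ge N/6$. Therefore
\[
\chi(S)\le C_\vartheta\,h_0^{\iota(S)}/N(S).
\]
Extend $f$ additively over components, so that $f(S)\ge f(S-\ell)+\iota(S)$. Induction on (\ref{rec}) gives
\[
H(G)\le(CC_\vartheta/c^2)^L\,h_0^{f(G)}\,\tilde H(G),\qquad\tilde H(S)=\frac1{N(S)}\sum_{\ell\in S}\tilde H(S-\ell),
\]
where $\tilde H$ is multiplicative and equals $1$ on a vertex. We have $h_0^f\le f!\,e^{h_0}$, and $h_0\le2L$ if $L\ge1$. It remains to show that $\tilde H(G)\le6^L$.

Give each line a number $y_\ell\ge0$. Let $\nu(z)$ be the total number of legs of the connected components of the set of lines with $y_\ell>z$. Then
\[
\tilde H(G)=\int_{[0,\infty)^L}\exp\Big(-\int_0^\infty\nu(z)dz\Big)\prod_\ell dy_\ell .
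\]
Indeed, selecting the line with the smallest $y_\ell$ and integrating over that variable reproduces the recursion.

Give the legs of $G$ the value $y=0$. A vertex contributes to $\nu(z)$ whenever $z$ lies between the smallest and the largest value of $y$ on its half-lines. So
\[
\int_0^\infty\nu(z)dz\ge\sum_V\big(\max_Vy-\min_Vy\big).
\]
Choose a spanning tree on the set formed by the lines and one leg, two elements being adjacent when they share a vertex. Each vertex accounts for at most three edges of this tree. The integrand is thus at most $\prod e^{-|y-y'|/3}$, the product being over these edges. Integrating from the leaves gives $6^L$, and (ii) follows. \qed

\begin{corollary}\label{ms}
In the minimal subtraction scheme, where the $c_S$ are polynomials in $1/(D-4)$ without constant term, $RA_G[F]$ is holomorphic for $|\Re D-4|<2/h_0$.
\end{corollary}

\prf Choose $r_S$ recursively as $\tau_S(RA_S-c_S)$ minus its polar part at $D=4$. Then $c_S$ is the opposite of that polar part. By Proposition \ref{mero}, the poles of $r_S$ lie among the points $2p/h'\ne4$ with $h'\le h(G)$. None of them is in the stated strip, and Theorem \ref{main}(i) applies. \qed

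\begin{corollary}
For $D=4$ and $r=0$, $RA_G$ is a tempered distribution in the external positions.
\end{corollary}

\prf The function $F_Z(M)$ is the coherent state kernel of the second quantization of $M\otimes1_d$. An amplitude in the matrix base is thus $RA_G[F]$, where $F(M)$ is a matrix element of this operator between normalized states with total occupation number $q$. The operator norm of $M$ is at most $|M|_P$, so $|F(M)|\le|M|_P^q$. Taking $c=c_0/(1+q)$ in (\ref{bound}) bounds the amplitude by a constant times $(1+q)^{2L}$. Polynomial growth in the matrix base characterizes tempered distributions \cite{GV}. \qed

\subsection{Optimality}

\begin{proposition}\label{sharp}
\begin{itemize}
\item[(a)] If $G$ has no divergent subgraph and $h(G)\ge1$, then $RA_G[1]=A_G[1]$ has a pole at $D=D_*(G)$.
\item[(b)] For every $h\ge1$ there is such a graph, which is orientable, has $h$ internal faces and satisfies $D_*(G)=4+2/h$.
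\item[(c)] For $\Omega=1$, $m=0$, $D=4$ and $r=0$, there are graphs $G_k$ with $L=2k+3$, $h=k+1$, $f=k$ and $|RA_{G_k}[1]|\ge K^{-k}k!$.
\end{itemize}
\end{proposition}

\prf (a) Here $D_*/2=\min_SL(S)/h(S)$. For real $d$ and $F=1$, the function $\Phi$ in (\ref{sector}) is positive on the closed cube. The integral converges for $0<d<D_*/2$. In a sector where some $S_i$ realizes the minimum, it tends to $+\infty$ as $d\uparrow D_*/2$.

(b) Take the vertices $1,\dots,h+2$ and join $i$ to $i+1$ and $i+2$. This is a planar strip of $h$ triangles. Complete it with six legs in the outer face. A checkerboard coloring of the regions shows that it is orientable. A subgraph with $n'\ge2$ vertices has at most $2n'-3$ lines, hence at least six legs, so it is not divergent. The whole graph has $\omega=1$.

(c) At $\Omega=1$ we have $\mu=0$ and $\lambda=e^{-\alpha}$. Hence $U_G=\prod_\varphi(1-e^{-\alpha_\varphi})$, where $\alpha_\varphi$ is the sum of the parameters along $\varphi$. Expanding $U_G^{-d}$ gives the following rules for $F=1$. An internal face carries an index $p\ge0$ with weight $\binom{p+d-1}p$, a broken face carries the index $0$, and a line between the indices $p$ and $p'$ gives $1/(p+p'+d)$.

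Take a chain of $k$ bubbles. Join its two upper legs by a path of three lines, through two new vertices whose legs lie in the outer face. This graph $G_k$ has six legs. A 1PI subgraph containing a line of the path contains all the vertices, so it is not divergent. The 1PI divergent subgraphs are therefore the subchains, and $f=k$.

Let $\beta(p)$ be the value of one bubble when the new face has index $p$. Families of vertex-disjoint subchains correspond to subsets of the bubbles. By induction, a subchain of $i$ bubbles has counterterm $(-\beta(0))^i$. So the renormalized chain is $(\beta(p)-\beta(0))^k$. The resulting series converge locally uniformly for $0<\Re d<2+1/(k+1)$. At $d=2$ they give
\[
|RA_{G_k}[1]|=\sum_{p\ge1}\frac{p+1}{(p+2)^3}\Big(\sum_{q\ge0}\frac{(q+1)\,p}{(q+2)^2(q+p+2)}\Big)^k .
\]
The terms $q\le p-2$ show that the inner sum is at least $\frac18\log p$. Keeping only $p=\lceil e^k\rceil$ proves the claim. \qed

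\subsection{The Borel transform}

Take $r=0$, and let $\mathcal A_{n,N}$ be the sum of $RA_G[F_Z]$ over all graphs with $n$ vertices and $N$ labelled legs. Up to normalization, the connected amputated $N$-point function is the formal series $\sum_n(-g_0)^n\mathcal A_{n,N}$.

\begin{theorem}\label{borel}
Let $0<\Omega\le1$, and let $\mathcal Q$ be a compact subset of $\{\Re D>-2m\}$. There is a constant $K$ such that
\[
|\mathcal A_{n,N}|\le N!\,K^n\,n!\,\exp\Big(2\sum_{i,j}|Z_{ij}|\Big)
\]
for all $n,N,Z$ and all $D\in\mathcal Q$ with $\Re D\le4+1/n$. In particular, at $D=4$ the Borel transform $\sum_n(-z)^n\mathcal A_{n,N}/n!$ converges in a disc which depends neither on $N$ nor on $Z$.
\end{theorem}

\prf Euler's relation gives $2g+h=n+2-N/2-B\le n$. We first show that at most $N!\,6^{4n}(2n)^{n-h}$ graphs have $h$ internal faces.

Choose a spanning tree of $G$, and among the other lines a spanning tree of the dual graph. There remain $2g$ lines. The tree and these $2g$ lines form a map with a single face, in which the dual tree lines are non-crossing chords. Turning around the tree from the first leg, mark each of the $4n$ half-lines with one of six symbols:
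\begin{itemize}
\item first or second half of a tree line;
\item first or second half of a chord, in the order of the single face;
\item half of one of the $2g$ remaining lines;
\item leg.
\end{itemize}
The graph is determined by this word, the labels of the legs, and the pairing of the $4g$ remaining half-lines. There are at most $(4g)^{2g}\le(2n)^{n-h}$ pairings, which proves the count.

Apply (\ref{bound}) with $\vartheta=1/2$ and $c=c_0$. We have $L\le2n$ and $f!\le h!\le n^h$, and the entries of $M$ are at most $2$ in modulus. The powers of $n$ combine into $n^n\le e^nn!$. Summing over $h\le n$ ends the proof. \qed

\section{Conclusion and perspectives}\label{concl}

The dimensional renormalization of the vulcanized $\Phi^{\star4}_4$ model holds without orientability, in a strip which is optimal in terms of the number of internal faces, and with bounds uniform in the graph. The strip and the bounds are related: the factorial in (\ref{bound}) arises because the margin $2/h$ costs a factor of order $h$ for each divergent subgraph of a forest.

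Some questions remain open. For a graph with divergent subgraphs, we have only shown that no pole precedes $D_*(G)$; the first pole may lie further to the right. Proposition \ref{sharp} concerns single graphs, and does not exclude cancellations in the sum over graphs. Finally, Theorem \ref{borel} is local. Borel summability would require continuing the Borel transform along the positive axis, and the renormalon graphs $G_k$ suggest that this must use such cancellations.

\end{document}
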